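# The Price of Learning the Beam: Exact Second-Order Rates for Feedback Coding Over Unknown Multiple-Antenna Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider variable-length feedback (VLF) coding over a Gaussian channel with $d$ transmit and $r$ receive antennas whose matrix $H$ is unknown to both terminals. This is coding with bandit channel selection over a continuum of arms, the transmit covariance matrices. We determine its second-order term. At almost every $H$ in a known bounded region, one sequence of codes with error probability $\epsilon$ attains
$$\log M\ge\frac{NC(H)}{1-\epsilon}-\kappa(H)\sqrt{\frac{N}{1-\epsilon}}+o(\sqrt N),$$
where $N$ is the average decoding time, $C(H)$ is the water-filling capacity, and $\kappa(H)$ is given in closed form. No sequence of codes, even with full noiseless feedback, improves $\kappa$ on a set of positive measure. The coefficient is positive exactly when water-filling leaves a transmit direction idle, and in particular whenever $d>r$. Thus, the square-root backoff that VLF coding removes from known channels returns as a cost of learning. The same formula gives the feedback capacity of the noncoherent block-fading channel with coherence time $T$, up to $o(T^{-1/2})$.

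## I. Introduction

Over a known channel, feedback and a variable decoding time remove the square-root backoff from capacity that fixed-length codes suffer [1]. Polyanskiy, Poor, and Verdú [2] show that, over a discrete memoryless channel (DMC) of capacity $C$, the largest codebook with error probability $\epsilon$ and average decoding time $N$ satisfies
$$\log M=\frac{NC}{1-\epsilon}+O(\log N).\tag{1}$$
A wireless transmitter does not know its channel in advance, and it must also use the feedback to learn how to send. This paper finds the exact second-order cost of that learning for multiple-antenna channels.

### A. VLF Literature

Truong and Tan [3] extend (1) to the Gaussian channel, and Yavas [4] determines the coefficient of $\log N$ for DMCs whose rows have finite pairwise divergences. Yavas and Tan [5] give universal codes with a logarithmic backoff, including codes for the Gaussian channel with unknown noise variance. Lomnitz and Feder [6] use feedback to learn the input distribution of an unknown channel.

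Our starting point is the VLF-Bandit problem of Yavas [7], in which the receiver selects among finitely many Gaussian channels of unknown quality while it decodes. That paper proves achievability bounds with an exploration cost of order $\log N$. It leaves open whether every code must pay for exploration.

### B. Motivation

With several transmit antennas, the resource to be selected is a beam, or more generally a covariance matrix. Two features distinguish this problem from selection among finitely many channels. There is no gap between the best arm and the others. Also, the optimal input may put no energy into some directions, although the response in those directions is what reveals a pointing error.

We ask the converse question of [7] in this setting. The class of codes is large: inputs may depend arbitrarily on past outputs, and data symbols may serve as probes. The fluctuations of the beam can also act as probes.

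### C. Training and Bandit Literature

The capacity with a known matrix is given by water-filling [8], [9]. For the noncoherent block-fading model [10], Hassibi and Hochwald [11] optimize pilot-based training. Santipach and Honig [12] and Kobayashi, Jindal, and Caire [13] optimize training and feedback for beamforming, and training lengths of order $\sqrt T$ appear in [13]. These results analyze prescribed architectures. We know of no earlier converse for this overhead that covers all feedback codes. For quasi-static fading at a fixed rate, Yang *et al.* [14] show that the dispersion is zero.

Regret of square-root order is known for linear bandits on the sphere [15], bandit phase retrieval [16], and adaptive linear-quadratic control [17]. Those bounds do not match in their constants. Our converse shares with [17] and [18] the idea that a policy with small regret must implicitly estimate the optimal action.

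### D. Contributions

1. We give a code with the second-order coefficient $\kappa(H)$ in (5) below (Theorem 1). Its encoder needs only two reports from the receiver and a stop signal. It combines the threshold decoder and the stop-at-time-zero strategy of [2], mismatched Gaussian decoding as in [19], and the idea from [7] of letting exploration carry message bits.
2. We prove a matching converse for all codes with full feedback (Theorem 2). It holds on average under every prior with a density, and hence almost everywhere.
3. We determine the first two terms of the feedback capacity of the block-fading channel for large coherence time (Theorem 3).

### E. Paper Organization

Sections II and III give the notation and the problem. Section IV describes the scheme, and Section V states the results. Sections VI to VIII prove the three theorems, and Section IX concludes. The Appendix proves Lemma 1.

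## II. Notation and Preliminaries

Logarithms are natural, and $\|\cdot\|$ is the Frobenius norm. A *standard matrix* is an $r\times d$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries. The density of $\mathcal{CN}(0,\Sigma)$ on $\mathbb C^r$ is $\phi_\Sigma$, and the divergence between two such laws is
$$D(S\|\Sigma)=\operatorname{tr}(\Sigma^{-1}S)-r-\log\det(\Sigma^{-1}S).$$
For $H\in\mathbb C^{r\times d}$ and $Q\succeq0$, let
$$\Sigma_Q=I+HQH^\dagger,\qquad f(H,Q)=\log\det\Sigma_Q.\tag{2}$$

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $H^\dagger H$, with orthonormal eigenvectors $v_1,\dots,v_d$. Water-filling at level $1/\mu$ gives
$$p_i=\Big(\frac1\mu-\frac1{\lambda_i}\Big)^+,\qquad Q^\star(H)=\sum_ip_iv_iv_i^\dagger,\qquad C(H)=f(H,Q^\star(H)).\tag{3}$$
We use two rules for the level.

- **Rule Q** (quasi-static): $H\neq0$, and $\mu=\mu(H)$ is chosen so that $\operatorname{tr}Q^\star(H)=1$.
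- **Rule B** (block fading): $\mu>0$ is a constant.

Mode $i$ is *active* if $\lambda_i>\mu$ and *idle* if $\lambda_i<\mu$. The matrix $H$ is *regular* if every mode is active or idle, and $\mathcal R$ is the set of regular matrices. Define
$$\Lambda_j=(\mu-\lambda_j)^+,\qquad \Gamma_j=\sum_{i\text{ active}}\frac{\lambda_i-\mu}{\lambda_i(\lambda_i-\lambda_j)}\quad(j\text{ idle}),\tag{4}$$
$$\kappa(H)=2\sum_{j\text{ idle}}\sqrt{\Lambda_j\Gamma_j},\tag{5}$$
and let $\Lambda(H)=\sum_j\Lambda_jv_jv_j^\dagger$. The loss of a covariance $Q$, with power priced at $\mu$, is
$$\mathcal L(H,Q)=C(H)-f(H,Q)+\mu\big(\operatorname{tr}Q-\operatorname{tr}Q^\star(H)\big).\tag{6}$$

**Lemma 1 (Geometry of water-filling).** Under either rule, $\mathcal R$ is open, its complement has measure zero, and $\mu$, $Q^\star$, $C$, and $\Lambda$ are smooth on $\mathcal R$. Moreover, the following hold.

(a) For all $H$ and $Q\succeq0$, we have $H^\dagger\Sigma_{Q^\star}^{-1}H=\mu I-\Lambda$ and
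$$\mathcal L(H,Q)=\operatorname{tr}(\Lambda Q)+D(\Sigma_Q\|\Sigma_{Q^\star})\ge0.$$

(b) For each compact $\mathcal K\subset\mathcal R$, there is $c>0$ such that $\mathcal L(H,Q)\ge c\|Q-Q^\star(H)\|^2$ whenever $H\in\mathcal K$, $Q\succeq0$, and $\|Q-Q^\star(H)\|\le1$.

(c) For $H\in\mathcal R$, let $\mathcal B_H(E)=\frac12\frac{d^2}{dt^2}\mathcal L(H+tE,Q^\star(H))\big|_{t=0}$. This quadratic form is non-negative. For a standard matrix $\Xi$ and every $S\succeq0$,
$$\mathbb E[\mathcal B_H(\Xi S^{1/2})]=\operatorname{tr}(\Gamma S),\qquad\Gamma=\sum_j\Gamma_jv_jv_j^\dagger\succeq0,$$
where the $\Gamma_j$ of the idle modes are given by (4).

(d) Under rule B, $\mathcal L(H,Q^\star(H'))\le c(1+\|H\|+\|H'\|)^4\|H-H'\|^2$ for all $H,H'$, where $c$ is locally bounded in $\mu$.

*Proof:* See the Appendix.

## III. Problem Formulation

### A. Quasi-Static Channel

The channel is
$$Y_t=HX_t+Z_t,\tag{7}$$
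where $X_t\in\mathbb C^d$ and the $Z_t$ are i.i.d. $\mathcal{CN}(0,I_r)$. The matrix is fixed and unknown. It lies in the known set $\mathcal H=\{H:h_{\min}\le\|H\|\le h_{\max}\}$, where $0<h_{\min}<h_{\max}<\infty$. The power budget is one, since any other budget can be absorbed into $H$. Rule Q applies.

**Definition 1.** Fix $\epsilon\in(0,1)$, and let $W$ be uniform on $\{1,\dots,M\}$. An *$(M,\epsilon)$ universal VLF code* consists of:

- common randomness $U$, independent of $W$;
- encoders $X_t=\mathsf f_t(U,W,Y^{t-1})$;
- a stopping time $\tau\ge0$ of the filtration $\sigma(U,Y^t)$;
- a decoder $\widehat W=\mathsf g(U,Y^\tau)$.

None of these depends on $H$. At every $H\in\mathcal H$, they satisfy
$$N(H)=\mathbb E_H[\tau]<\infty,\qquad\mathbb P_H[\widehat W\ne W]\le\epsilon,\qquad\mathbb E_H\Big[\sum_{t\le\tau}\|X_t\|^2\Big]\le N(H).$$

As in [7], the constraints hold at every instance, and performance is evaluated instance by instance. We measure it by the *excess*
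$$\Delta_M(H)=C(H)N(H)-(1-\epsilon)\log M.\tag{8}$$

### B. Block-Fading Channel

Here the matrix in (7) is constant on blocks of $T$ uses and i.i.d. across blocks. Its law has a density and satisfies $\mathbb E\|H\|^4<\infty$, which includes Rayleigh and Rician fading. The terminals know this law but not the realizations, and the transmitter sees all past outputs.

Let $C_T$ be the capacity per channel use when the expected energy per use is at most one. Rule B applies, with the unique $\mu$ for which $\mathbb E[\operatorname{tr}Q^\star(H)]=1$. The capacity when both terminals know the matrices is $C_\infty=\mathbb E[C(H)]$ [8], [9].

## IV. Coding Scheme

### A. Covariance Selection

Under rule Q, let $L=\log M$ and $n(H)=L/C(H)$. Under rule B, let $L=n(H)=T$.

Fix $\eta\in(0,1)$. For an idle mode, let $\theta_j$ be the projection of $\sqrt{\Gamma_j/\Lambda_j}$ onto $[\eta,1/\eta]$. For any other mode, let $\theta_j=\eta$. The exploration energy is
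$$\Omega(H)=\sqrt{n(H)}\sum_j\theta_jv_jv_j^\dagger.$$
Let the $\mathbf c_t$ be i.i.d. $\mathcal{CN}(0,I_d)$. There are three stages.

1. *Pilots.* Each standard basis vector is sent $\lceil L^{2/5}\rceil$ times, for a total of $n_0$ uses. Averaging the outputs gives an estimate $\widehat H_0$.

2. *Exploration.* For $n_1=\lceil L^{3/5}\rceil$ uses, the input is $X_t=Q_1^{1/2}\mathbf c_t$, where
$$Q_1=\Big(1-\frac{\operatorname{tr}\Omega(\widehat H_0)}{n_1}\Big)Q^\star(\widehat H_0)+\frac{\Omega(\widehat H_0)}{n_1}.\tag{9}$$
These uses give the least-squares estimate $\widehat H_1=(\sum Y_tX_t^\dagger)G_1^{-1}$, where $G_1=\sum X_tX_t^\dagger$.

3. *Commitment.* All later inputs are $X_t=Q_2^{1/2}\mathbf c_t$, where $Q_2=Q^\star(\widehat H_1)$.

Under rule Q, the procedure is abandoned if an estimate has norm outside $[h_{\min}/2,2h_{\max}]$. Otherwise, $Q_1\succ0$ for large $L$, and $\operatorname{tr}Q_1=\operatorname{tr}Q_2=1$.

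### B. VLF Code

With probability $\epsilon-1/L$, the decoder stops at time zero. Otherwise, the three stages are run. After the pilots, the message is split into two packets with alphabet sizes
$$M_1=\Big\lceil\exp\big\{n_1\big(f(\widehat H_0,Q_1)-L^{-1/8}\big)\big\}\Big\rceil,\qquad M_2=\lceil M/M_1\rceil.$$
Each packet has its own Gaussian codebook, which is part of $U$ and supplies the vectors $\mathbf c_t$.

Given an estimate $\widehat H$ and a covariance $Q$, the score of a candidate is the sum over its inputs of
$$\imath(x,y)=\log\frac{\phi_I(y-\widehat Hx)}{\phi_{I+\widehat HQ\widehat H^\dagger}(y)}.\tag{10}$$

Packet 1 occupies stage 2. The receiver decodes it to the candidate with the largest score under $(\widehat H_0,Q_1)$. It then computes $\widehat H_1$ and $Q_2$ from the decoded inputs.

Packet 2 occupies stage 3 and is scored under $(\widehat H_1,Q_2)$. The receiver stops when some score reaches $\gamma=\log M_2+2\log L$ and selects that candidate. It gives up after $\lceil2L/\min_{\mathcal H}C\rceil$ uses of this stage. Whenever it stops without a decision, it outputs message 1.

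The encoder uses the feedback only through $(Q_1,M_1)$, $Q_2$, and the stop signal.

## V. Main Results

### A. Quasi-Static Channel

**Theorem 1 (Achievability).** Fix $\epsilon\in(0,1)$. There are $(M,\epsilon)$ universal VLF codes, defined for all large $M$, such that
$$\Delta_M(H)\le(1-\epsilon)\,\kappa(H)\sqrt{\frac{\log M}{C(H)}}+o\big(\sqrt{\log M}\big)\tag{11}$$
uniformly on compact subsets of $\mathcal H\cap\mathcal R$.

*Proof:* See Section VI.

**Theorem 2 (Converse).** For every sequence of $(M,\epsilon)$ universal VLF codes and every probability density $w$ on $\mathcal H$,
$$\liminf_{M\to\infty}\int\frac{\Delta_M(H)}{\sqrt{\log M}}\,w(H)\,dH\ \ge\ (1-\epsilon)\int\frac{\kappa(H)}{\sqrt{C(H)}}\,w(H)\,dH.\tag{12}$$
Consequently, for almost every $H\in\mathcal H$,
$$\limsup_{M\to\infty}\frac{\Delta_M(H)}{\sqrt{\log M}}\ge(1-\epsilon)\frac{\kappa(H)}{\sqrt{C(H)}}.\tag{13}$$

*Proof:* See Section VII.

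Inverting (11) gives the expansion in the abstract. The exceptional null set in (13) plays the role of the superefficiency set in point estimation [20].

The coefficient arises from a balance of two costs. Energy $e$ sent along an idle mode $j$ forgoes $\mu e$ nats and recovers $\lambda_je$ nats by carrying data. It leaves a pointing error that costs $\Gamma_j/e$ nats per use. Over $n$ uses, the total is
$$\underbrace{\Lambda_je}_{\text{exploration}}+\underbrace{n\Gamma_j/e}_{\text{pointing error}}\ \ge\ 2\sqrt{n\Lambda_j\Gamma_j}.$$
Theorem 2 shows that no form of adaptation does better than this balance. Since the scheme fixes its covariance after $O(N^{3/5})$ uses, tracking the channel afterward cannot improve the second-order term.

### B. Block-Fading Channel

**Theorem 3 (Feedback capacity).** As $T\to\infty$,
$$C_T=C_\infty-\frac{\mathbb E[\kappa(H)]}{\sqrt T}+o\Big(\frac1{\sqrt T}\Big).$$

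*Proof:* See Section VIII.

### C. Examples

For $r=1$ and $s=\|H\|^2$, rule Q gives
$$C(H)=\log(1+s),\qquad\kappa(H)=\frac{2(d-1)\sqrt s}{1+s}.$$
With four transmit antennas at 0 dB, $\kappa=3$. For comparison, the coefficient of the fixed-length backoff on the known channel at $\epsilon=10^{-3}$ is about $2.68$ [1]. In this example, learning the beam costs more than the dispersion term that feedback removes.

For $d=r=2$ and $(\lambda_1,\lambda_2)=(4,0.6)$, we have $\mu=0.8$ and $\kappa\approx0.434$. Replacing $\Lambda_2$ by $\mu$, the price of exploration energy that carries no data, doubles this number.

## VI. Proof of the Achievability Bound

### A. Loss of the Selection Rule

In this subsection, $\widehat H_1$ is computed from the true inputs. Let $\mathcal E$ be the event that both estimates are within $L^{-1/6}$ of $H$. Define
$$\kappa_\eta(H)=\sum_{j\text{ idle}}\big(\Lambda_j\theta_j+\Gamma_j/\theta_j\big),$$
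which tends to $\kappa(H)$ as $\eta\to0$.

**Lemma 2.** Fix $\eta$. The following hold for $H\in\mathcal H$ under rule Q and for all $H$ under rule B.

(i) Uniformly in $H$, we have $\mathbb P[\mathcal E^c]=O(L^{-2})$. Whenever stage 2 is run, $\mathbb E[\|\widehat H_1-H\|^p\mid\widehat H_0]=O(L^{-p/4})$ for each $p\geq1$, again uniformly.

(ii) Uniformly on compact subsets of $\mathcal R$, with $n=n(H)$,
$$\mathbb E\big[\big(n_1\mathcal L(H,Q_1)+n\mathcal L(H,Q_2)\big)1_{\mathcal E}\big]\le(\kappa_\eta(H)+o(1))\sqrt n,\tag{14}$$
$$\mathbb E\big[\|(\widehat H_1-H)Q_2^{1/2}\|^21_{\mathcal E}\big]=O(L^{-3/5}).\tag{15}$$

Under rule B, the estimates are also locally uniform in $\mu$.

*Proof:* The error $\widehat H_0-H$ is a standard matrix divided by $\lceil L^{2/5}\rceil^{1/2}$. Given $\widehat H_0$,
$$E\triangleq\widehat H_1-H=\Xi G_1^{-1/2},\qquad G_1=Q_1^{1/2}SQ_1^{1/2},$$
where $\Xi$ is standard and $S=\sum\mathbf c_t\mathbf c_t^\dagger$ is an independent Wishart matrix.

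Each diagonal entry of $S^{-1}$ is the reciprocal of a Gamma variable with shape $n_1-d+1$. Together with unitary invariance, this gives $\mathbb E[S^{-1}]=I/(n_1-d)$ and bounds each fixed moment of $\|n_1S^{-1}\|$ for large $L$. Since $n_1Q_1\succeq\eta\sqrt{n(\widehat H_0)}\,I$, the moment bound in (i) follows. Markov's inequality then gives the probability bound.

Now let $H$ be regular. On $\mathcal E$, we have $Q^\star(\widehat H_0)=Q^\star(H)+O(L^{-1/6})$ and $Q_1=Q^\star(H)+O(L^{-1/10})$. Lemma 1(a) and $\Lambda Q^\star=0$ give
$$n_1\mathcal L(H,Q_1)=\operatorname{tr}\big(\Lambda(H)\Omega(\widehat H_0)\big)+O(n_1L^{-1/6})=\sqrt n\Big(\sum_{j\text{ idle}}\Lambda_j\theta_j+o(1)\Big).$$

The function $\mathcal L(\cdot,Q_2)$ attains its minimum, zero, at $\widehat H_1$. By Taylor's theorem, on $\mathcal E$,
$$\mathcal L(H,Q_2)=\mathcal B_H(E)+O(\|E\|^3).$$
By (i), the cubic term contributes $O(L^{1/4})$ to (14). By Lemma 1(c),
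$$\mathbb E[\mathcal B_H(E)\mid\widehat H_0]=\frac{\operatorname{tr}(\Gamma Q_1^{-1})}{n_1-d}.$$
The two matrices in (9) commute. The eigenvalues of $n_1Q_1$ are of order $n_1$ on the active modes of $\widehat H_0$, and they equal those of $\Omega(\widehat H_0)$ on its idle modes. Hence, uniformly over $\|\widehat H_0-H\|\le L^{-1/6}$,
$$\sqrt n\,(n_1Q_1)^{-1}\to\sum_{j\text{ idle}}\theta_j^{-1}v_jv_j^\dagger.$$
This proves (14).

Finally,
$$\|EQ_2^{1/2}\|^2\le\operatorname{tr}(EQ_1E^\dagger)+\|Q_2-Q_1\|\,\|E\|^2.$$
The first term has mean $rd/(n_1-d)$, and $\|Q_2-Q_1\|=O(L^{-1/10})$ on $\mathcal E$. This proves (15). Under rule B, all quantities used are jointly continuous or smooth in $(H,\mu)$ at regular pairs, which gives the local uniformity. ∎

### B. Proof of Theorem 1

We condition on not stopping at time zero until the last step.

*1) Scores.* For a wrong candidate, the exponentiated score is a martingale with mean one, because the denominator of (10) is the average of the numerator over $x\sim\mathcal{CN}(0,Q)$. By Ville's inequality, its score ever reaches $u$ with probability at most $e^{-u}$.

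For the true candidate, the increments are conditionally i.i.d. given $(\widehat H,Q)$, with uniformly bounded moments of each order. With $\widehat\Sigma=I+\widehat HQ\widehat H^\dagger$, their mean is
$$f(H,Q)+D(\Sigma_Q\|\widehat\Sigma)-\|(\widehat H-H)Q^{1/2}\|^2\ \ge\ f(H,Q)-\|(\widehat H-H)Q^{1/2}\|^2.\tag{16}$$

*2) Error probability.* The function $f(\cdot,Q)$ is Lipschitz on bounded sets, uniformly over $\operatorname{tr}Q=1$, and therefore so is $C$. The following estimates thus hold uniformly on all of $\mathcal H$.

Suppose that $\|\widehat H_0-H\|\le L^{-1/6}$. By (16), the expected true score of packet 1 exceeds $\log M_1+2\log L$ by at least $\frac12n_1L^{-1/8}$. The fluctuations of this score are of order $\sqrt{n_1}$, so Markov's inequality for a high moment shows that it falls below that level with probability $O(L^{-2})$. Some wrong candidate reaches the level with probability at most $L^{-2}$.

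Suppose that $\mathcal E$ holds and packet 1 is correct. The true score of packet 2 then has drift at least $C(H)-O(L^{-1/6})$. By a fourth-moment bound, it misses the deadline with probability $O(L^{-2})$. Some wrong candidate reaches $\gamma$ with probability at most $L^{-2}$.

With Lemma 2(i), the total error probability is $O(L^{-2})$, which is at most $1/L$ for large $M$.

*3) Power.* The event $\{\tau\ge t\}$ is determined by the message, the past outputs, and the past codebook symbols. Given these, $\|X_t\|^2$ has mean one. Summing over $t$ gives the power constraint with equality.

*4) Decoding time.* Let $H$ lie in a compact subset of $\mathcal H\cap\mathcal R$, and write $C=C(H)$. Suppose that $\mathcal E$ holds and packet 1 is correct. By (16), the drift in stage 3 is at least $C-\xi$, where
$$\xi=\mathcal L(H,Q_2)+\|(\widehat H_1-H)Q_2^{1/2}\|^2=o(1).$$
A random walk with increments $\imath$ of mean $\bar\imath>0$ reaches $\gamma$ in expected time at most $(\gamma+\mathbb E[\imath^2]/\bar\imath)/\bar\imath$, by Wald's identity and Lorden's inequality [21]. Hence, $C$ times the conditional expected duration of stage 3 is at most
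$$\gamma+O(1)+(1+o(1))\,n\xi.$$
The choice of $M_1$ gives
$$\gamma\le L-n_1\big(C-\mathcal L(H,Q_1)\big)+O(L^{19/40}).$$
The remaining event has probability $O(L^{-2})$, and $\tau=O(L)$ always. Adding the $n_0+n_1$ uses of the first two stages and applying (14) and (15), we obtain
$$C\,\mathbb E[\tau]\le L+(\kappa_\eta(H)+o(1))\sqrt{L/C}.$$

*5) Stop at time zero.* The initial randomization raises the error probability to at most $\epsilon$. It multiplies both the expected time and the expected energy by $1-\epsilon+1/L$. This gives (11) with $\kappa_\eta$ in place of $\kappa$.

On each compact subset of $\mathcal H\cap\mathcal R$, we have $\kappa_\eta=\kappa$ for small $\eta$. Exhaust this set by compact sets, and let $\eta$ tend to zero slowly enough with $M$. This proves the theorem. ∎

## VII. Proof of the Converse Bound

The proof has three steps. We first bound the information delivered by a code in terms of the Gram matrix of its inputs along each path. We then show that the same Gram matrix determines the remaining uncertainty about $H$. The third step combines these two roles of the matrix.

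The three lemmas hold under both rules. They apply to any *protocol*, meaning encoders and a stopping time as in Definition 1, with an arbitrary joint law of $(U,W)$ that is independent of $H$ and the noise.

Let $\delta=L^{-1/8}$, and define
$$G=\sum_{t\le\tau}X_tX_t^\dagger,\qquad\Psi=\tau C(H)+\mu\big(\operatorname{tr}G-\tau\operatorname{tr}Q^\star(H)\big).$$
For $\tau\ge1$, let $\overline Q=G/\tau$ and $s=\min\{1,\delta/\|\overline Q-Q^\star(H)\|\}$. Define the *path loss*
$$\ell(H)=\frac\tau s\,\mathcal L\big(H,\ Q^\star(H)+s(\overline Q-Q^\star(H))\big)\ge0,$$
with $\ell=0$ when $\tau=0$. When $\|\overline Q-Q^\star(H)\|\le\delta$, this is simply $\tau\mathcal L(H,\overline Q)$. Finally, let
$$\mathcal A=\{\|G-\tau Q^\star(H)\|\le\delta\tau/4\}.$$

For $H$ in a compact subset of $\mathcal R$, there is $c>0$ such that
$$\ell(H)\ge c\,\delta^2(\tau+\operatorname{tr}G)\quad\text{on }\mathcal A^c.\tag{17}$$
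Indeed, on $\mathcal A^c$, the distance $\rho=\|\overline Q-Q^\star\|$ satisfies $s\rho>\delta/4$. Lemma 1(b) bounds $\ell$ below by a constant times $\tau\rho\delta$, and $1+\operatorname{tr}\overline Q=O(\rho/\delta)$.

### A. Information Along a Path

**Lemma 3.** Fix $H$, and suppose that $\mathcal N=\mathbb E_H[\tau+\operatorname{tr}G]<\infty$. Then
$$I(W;Y^\tau\mid U)\le\mathbb E_H[\Psi].\tag{18}$$
Uniformly on compact subsets of $\mathcal R$,
$$I(W;Y^\tau\mid U)\le\mathbb E_H[\Psi-\ell(H)]+O\big(\log L+\delta\sqrt{\mathcal N}+\mathcal N/L\big).\tag{19}$$

*Proof:* For $Q\succeq0$, expanding the Gaussian densities gives
$$\imath_Q\triangleq\sum_{t\le\tau}\log\frac{\phi_I(Z_t)}{\phi_{\Sigma_Q}(Y_t)}=\psi(Q)+\operatorname{tr}(\Sigma_Q^{-1}\mathsf M)-\mathsf m,\tag{20}$$
where
$$\psi(Q)=\tau f(H,Q)+\operatorname{tr}\big(H^\dagger\Sigma_Q^{-1}H(G-\tau Q)\big),$$
$$\mathsf M=\sum_{t\le\tau}\big(Z_tZ_t^\dagger-I+HX_tZ_t^\dagger+Z_tX_t^\dagger H^\dagger\big),\qquad\mathsf m=\sum_{t\le\tau}\big(\|Z_t\|^2-r\big).$$
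Both $\mathsf M$ and $\mathsf m$ are stopped martingales with mean zero and second moments $O(\mathcal N)$.

The mutual information is at most the expected log-likelihood ratio with respect to any output law that does not depend on $W$. By Lemma 1(a),
$$\psi(Q^\star)=\Psi-\operatorname{tr}(\Lambda G)\le\Psi.\tag{21}$$
The i.i.d. output law $\phi_{\Sigma_{Q^\star}}$ therefore gives (18).

For (19), we use a mixture of output laws, as in universal source coding [22]. Let $\mathcal S$ be a $1/L$-net, with $L^{O(1)}$ points, of $\{Q\succeq0:\|Q-Q^\star\|\le\delta\}$. The uniform mixture of the corresponding i.i.d. laws gives
$$I(W;Y^\tau\mid U)\le\mathbb E_H\Big[\min_{Q\in\mathcal S}\imath_Q\Big]+O(\log L).$$

For $\tau\geq1$, let $Q_{(u)}=Q^\star+u(\overline Q-Q^\star)$ and $g(u)=\mathcal L(H,Q_{(u)})$. The function $g$ is convex with $g(0)=0$, so $g'(s)\ge g(s)/s$. Since $\psi(Q)/\tau$ is the tangent plane of $f(H,\cdot)$ at $Q$, evaluated at $\overline Q$,
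$$\psi(Q_{(s)})=\Psi-\tau\big[g(s)+(1-s)g'(s)\big]\le\Psi-\frac{\tau g(s)}s=\Psi-\ell(H).$$
Replace $Q_{(s)}$ by the nearest point $Q$ of $\mathcal S$. This changes $\psi$ by $O((\tau+\operatorname{tr}G)/L)$. Also,
$$\operatorname{tr}(\Sigma_Q^{-1}\mathsf M)\le\operatorname{tr}(\Sigma_{Q^\star}^{-1}\mathsf M)+O(\delta\|\mathsf M\|).$$
Taking expectations in (20) proves (19). ∎

### B. The Posterior Law of the Channel

Let $H$ have density $w$, and suppose that $\tau<\infty$ almost surely. For $a>0$, introduce the side observation $H_{\rm g}=H+a^{-1/2}\Xi_0$, where $\Xi_0$ is an independent standard matrix. The protocol does not use it. Define
$$\mathcal D=(U,W,\tau,Y^\tau,H_{\rm g}),\qquad J=G+aI,\qquad\widehat H=\Big(\sum_{t\le\tau}Y_tX_t^\dagger+aH_{\rm g}\Big)J^{-1}.$$
Both $J$ and $\widehat H$ are functions of $\mathcal D$. Let $\widetilde H=\widehat H+\Xi J^{-1/2}$, where $\Xi$ is a further independent standard matrix.

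The next lemma is a Bernstein–von Mises theorem [20] whose error does not depend on the protocol.

**Lemma 4.** The total variation distance between the laws of $(\mathcal D,H)$ and $(\mathcal D,\widetilde H)$ is at most
$$\omega(a)=\mathbb E\int\big|w(h)-w(h+a^{-1/2}\Xi_0)\big|\,dh,$$
and $\omega(a)\to0$ as $a\to\infty$.

*Proof:* With respect to a measure that does not depend on $h$, the density of $\mathcal D$ given $H=h$ is proportional to
$$\exp\Big\{-\sum_{t\le\tau}\|Y_t-hX_t\|^2-a\|H_{\rm g}-h\|^2\Big\}.$$
Completing the square writes this density as $k(\mathcal D)g_{\mathcal D}(h)$, where $g_{\mathcal D}$ is the conditional density of $\widetilde H$. The $\sigma$-finite measure
$$d\nu=k(\mathcal D)\,g_{\mathcal D}(h)\,g_{\mathcal D}(h')\,d\mathcal D\,dh\,dh'$$
is symmetric in $h$ and $h'$. The triple $(\mathcal D,H,\widetilde H)$ has law $w(h)\,d\nu$, and the triple $(\mathcal D,\widetilde H,H)$ has law $w(h')\,d\nu$. By the triangle inequality and the symmetry, their distance is
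$$\frac12\int|w(h)-w(h')|\,d\nu\le\int|w(h)-w(H_{\rm g})|\,d\nu\le\omega(a).$$
The last step integrates out $h'$ and then $(U,W,\tau,Y^\tau)$, whose total mass is at most one for every $h$. Continuity of translation in $L^1$ gives $\omega(a)\to0$. ∎

### C. The Cost of Exploration

**Lemma 5.** Let $H$ have a density supported on a compact set $\mathcal K\subset\mathcal R$, and fix $K_0<\infty$. Uniformly over protocols with $\mathbb E[\tau]\le K_0L$,
$$\mathbb E[\ell(H)]\ge\mathbb E\big[\kappa(H)\sqrt\tau\,1_{\mathcal A}\big]-o(\sqrt L).\tag{22}$$

*Proof:* Fix constants $\alpha,b,K_1>0$, and set $a=\alpha\sqrt L$. Let $\mathcal K'\subset\mathcal R$ be a compact neighborhood of $\mathcal K$. The event
$$\widehat{\mathcal A}=\big\{\widehat H\in\mathcal K',\ \ 1\le\tau\le K_1L,\ \ \|\overline Q-Q^\star(\widehat H)\|\le\delta/2\big\}$$
is determined by $\mathcal D$.

*1) Second difference.* Suppose that $\widehat{\mathcal A}$ holds and $\|\Xi\|\le b$. Then $E=\Xi J^{-1/2}$ satisfies $\|E\|\le b\alpha^{-1/2}L^{-1/4}=o(\delta)$. For large $L$, it follows that $\ell(\widehat H\pm E)=\tau\mathcal L(\widehat H\pm E,\overline Q)$.

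The Hessians of $\mathcal L(\cdot,\overline Q)$ and $\mathcal L(\cdot,Q^\star(\widehat H))$ differ by $O(\delta)$. Taylor's theorem therefore gives
$$\tfrac12\big[\mathcal L(\widehat H+E,\overline Q)+\mathcal L(\widehat H-E,\overline Q)\big]=\mathcal L(\widehat H,\overline Q)+\mathcal B_{\widehat H}(E)+O(\delta\|E\|^2).$$
Multiply by $\tau/\sqrt L$ and apply Lemma 1(a) at $\widehat H$ to obtain
$$\frac{\ell(\widehat H+E)+\ell(\widehat H-E)}{2\sqrt L}\ge x+y-o(1),\tag{23}$$
where
$$x=\frac{\operatorname{tr}(\Lambda(\widehat H)G)}{\sqrt L},\qquad y=\frac{\tau\mathcal B_{\widehat H}(E)}{\sqrt L}.$$
Here $0\le y\le y_{\max}$ for a constant $y_{\max}$ that does not depend on $L$.

*2) Truncation and averaging.* Let $x_{\max}=\sqrt{K_1}\max_{\mathcal K'}\kappa$ and $K_2=2(x_{\max}+y_{\max})$. Define the bounded function $\Phi(h)=\min\{K_2,\ell(h)/\sqrt L\}$. Truncation is subadditive on non-negative numbers, so (23) gives
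$$\tfrac12\big[\Phi(\widehat H+E)+\Phi(\widehat H-E)\big]\ge\min\{x,x_{\max}\}+y-o(1).$$

By spherical symmetry, restricting $\Xi$ to $\|\Xi\|\le b$ multiplies the mean of every quadratic form by $\mathbb E[|\Xi_{11}|^2;\|\Xi\|\le b]$. Let $\beta$ be the smaller of this number and $\mathbb P[\|\Xi\|\le b]$. Then $\beta\to1$ as $b\to\infty$. Since $\Xi$ and $-\Xi$ have the same law, Lemma 1(c) gives, on $\widehat{\mathcal A}$,
$$\mathbb E[\Phi(\widetilde H)\mid\mathcal D]\ge\beta\Big(\min\{x,x_{\max}\}+\frac{\tau\operatorname{tr}(\Gamma(\widehat H)J^{-1})}{\sqrt L}\Big)-o(1).\tag{24}$$

*3) Balance of the two terms.* In the eigenbasis of $\widehat H^\dagger\widehat H$, both $\Lambda$ and $\Gamma$ are diagonal, and $(J^{-1})_{jj}\ge1/J_{jj}$. Thus,
$$\operatorname{tr}(\Lambda J)+\tau\operatorname{tr}(\Gamma J^{-1})\ge\sum_{j\text{ idle}}\Big(\Lambda_jJ_{jj}+\frac{\tau\Gamma_j}{J_{jj}}\Big)\ge\kappa(\widehat H)\sqrt\tau.$$
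Since $J=G+aI$, the expression in parentheses in (24) is at least $\kappa(\widehat H)\sqrt{\tau/L}-\alpha\operatorname{tr}\Lambda(\widehat H)$. This also holds when $x>x_{\max}$, by the choice of $x_{\max}$. As $\Phi$ is bounded, Lemma 4 transfers the estimate from $\widetilde H$ to $H$:
$$\frac{\mathbb E[\ell(H)]}{\sqrt L}\ge\beta\,\mathbb E\Big[\kappa(\widehat H)\sqrt{\tau/L}\;1_{\widehat{\mathcal A}}\Big]-O(\alpha)-o(1).\tag{25}$$

*4) Return to the true channel.* We have $\|\widetilde H-\widehat H\|\le\|\Xi\|/\sqrt a$. By Lemma 4, $\|H-\widehat H\|\le L^{-1/6}$ with probability tending to one. On this event, for large $L$, the event $\mathcal A\cap\{1\le\tau\le K_1L\}$ implies $\widehat{\mathcal A}$, and $\kappa(\widehat H)=\kappa(H)+o(1)$. Also,
$$\mathbb E\big[\sqrt{\tau/L};\ \tau>K_1L\big]\le K_0/\sqrt{K_1}.$$
The expectation on the right of (25) is therefore at least
$$\mathbb E\big[\kappa(H)\sqrt{\tau/L}\,1_{\mathcal A}\big]-O(K_1^{-1/2})-o(1).$$
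The constants in $O(\alpha)$ and $O(K_1^{-1/2})$ depend only on $\mathcal K'$ and $K_0$. Let $L\to\infty$, and then let $b,K_1\to\infty$ and $\alpha\to0$. This proves (22). ∎

### D. Proof of Theorem 2

*1) Reduction.* At every $H\in\mathcal H$, Fano's inequality and the power constraint give
$$I(W;Y^\tau\mid U)\ge(1-\epsilon)L-\log2,\qquad\mathbb E_H[\Psi]\le C(H)N(H).$$
By (18), $\Delta_M\ge-\log2$ on $\mathcal H$. It therefore suffices to prove (12) for densities supported on compact subsets of $\mathcal H\cap\mathcal R$. The general case follows by restricting $w$ to such sets and using monotone convergence.

Pass to a subsequence that attains the lower limit in (12), which we may assume finite. Below, $H$ has density $w$. Then $\mathbb E[\tau+\operatorname{tr}G]=O(L)$. Averaging (19) and using Jensen's inequality gives
$$\mathbb E[\ell(H)]\le\mathbb E[\Delta_M(H)]+O(L^{3/8})=O(\sqrt L).\tag{26}$$

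*2) Correct decoding requires a long transmission.* If the outputs were independent of $W$, the decoder would stop and be correct with probability at most $1/M$. A change of measure thus gives
$$\mathbb P\big[\widehat W=W,\ \imath_{Q^\star}<L-\log L\big]\le1/L.$$
The martingale terms in (20) have second moments $O(L)$. By (21) and Chebyshev's inequality,
$$\mathbb P\big[\widehat W=W,\ \Psi<L-L^{3/4}\big]\to0.$$

If $\Psi\ge L-L^{3/4}$, then $\tau+\operatorname{tr}G\ge c'L$ for some constant $c'>0$. By (17) and (26), this occurs together with $\mathcal A^c$ with probability $O(L^{-1/4})$. On $\mathcal A$, we have $\Psi=\tau(C(H)+O(\delta))$.

Hence, outside an event of vanishing probability, correct decoding implies both $\mathcal A$ and $\tau\ge(1-o(1))L/C(H)$.

*3) Conclusion.* At each $H$, decoding is correct with probability at least $1-\epsilon$. Therefore,
$$\mathbb E\big[\kappa(H)\sqrt\tau\,1_{\mathcal A}\big]\ge(1-\epsilon)\sqrt L\;\mathbb E\Big[\frac{\kappa(H)}{\sqrt{C(H)}}\Big]-o(\sqrt L).$$
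Together with (22) and (26), this proves (12).

Suppose that (13) fails on a set of positive measure. Then there are $\zeta>0$, $M_0$, and a subset of positive measure on which
$$\Delta_M/\sqrt L\le(1-\epsilon)\kappa/\sqrt C-\zeta\quad\text{for all }M\ge M_0.$$
The uniform density on this subset contradicts (12). ∎

## VIII. Proof of the Block-Fading Result

Throughout this section, rule B applies and $L=T$. We have $\Lambda_j\le\mu$ and $\Gamma_j\le d/\mu$ for idle $j$, so $\kappa$ is bounded. Since $\kappa_\eta\le\sum_{j\text{ idle}}(\Lambda_j+\Gamma_j)$, the functions $\kappa_\eta$ are bounded uniformly in $\eta$.

### A. Converse

Given a code over many blocks, choose one block uniformly at random. Let $U'$ consist of the common randomness, the index of the block, and all earlier outputs. Let $Y^T$ and $H$ belong to the chosen block. This defines a protocol with $\tau=T$ and $\mathbb E[\operatorname{tr}G]\le T$.

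By the chain rule, the mutual information per block is $I(W;Y^T\mid U')$. Since $H$ is independent of $(U',W)$, this is at most $I(W;Y^T\mid U',H)$.

Fix a compact set $\mathcal K\subset\mathcal R$ of positive probability. Apply (19) on $\mathcal K$ and (18) elsewhere. Since $\mathbb E[\Psi]\le TC_\infty$,
$$I(W;Y^T\mid U')\le TC_\infty-\mathbb E[\ell(H);H\in\mathcal K]+O(T^{3/8}).$$

If $\mathbb E[\ell(H);H\in\mathcal K]\le T^{3/5}$, then (17) gives $\mathbb P[\mathcal A^c,H\in\mathcal K]=O(T^{-3/20})$. Lemma 5, applied to the law of $H$ conditioned on $\mathcal K$, then yields
$$\mathbb E[\ell(H);H\in\mathcal K]\ge\sqrt T\,\mathbb E[\kappa(H);H\in\mathcal K]-o(\sqrt T).$$
In the opposite case, this inequality is immediate. The remainders do not depend on the code. Fano's inequality and an exhaustion of $\mathcal R$ by compact sets prove the upper bound on $C_T$.

### B. Achievability

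In every block, run the three stages of Section IV-A with a level parameter $\mu'$. The transmitter computes $\widehat H_1$ from its own inputs and the feedback. This defines a memoryless channel from $\mathbf c=(\mathbf c_t)_t$ to $Y^T$, with input cost $\mathbb E[\operatorname{tr}G\mid\mathbf c]$. By the coding theorem with an input constraint [23, Ch. 7], the rate $I(\mathbf c;Y^T)/T$ is achievable if the expected cost is below $T$.

*1) Power.* By dominated convergence, the average power is continuous in $\mu'$ and tends to $\mathbb E\sum_i(1/\mu'-1/\lambda_i)^+$ as $T\to\infty$. This limit is strictly decreasing near $\mu$ and equals one there. We can therefore choose $\mu'=\mu_T\to\mu$ so that the expected cost is $T-1$.

*2) Information.* The chain rule gives
$$I(\mathbf c;Y^T)\ge I(\mathbf c;Y^T\mid H)-I(H;Y^T\mid\mathbf c).$$
Given $H$ and the past inputs and outputs, each output after the pilots is Gaussian with covariance $\Sigma_{Q_1}$ or $\Sigma_{Q_2}$. Since conditioning reduces entropy,
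$$I(\mathbf c;Y^T\mid H)\ge\mathbb E\big[n_1f(H,Q_1)+(T-n_0-n_1)f(H,Q_2)\big].$$

For the second term, compare the true likelihood of the outputs with its average over a standard Gaussian channel matrix. Completing the square shows that the logarithm of their ratio is at most $\|H\|^2+r\log\det(I+G)$. Hence, $I(H;Y^T\mid\mathbf c)=O(\log T)$.

*3) Loss.* Let $F(H)=\max_Q[f(H,Q)-\mu_T\operatorname{tr}Q]$, and let $\mathcal L$ now refer to the level $\mu_T$, so that
$$f(H,Q)=F(H)+\mu_T\operatorname{tr}Q-\mathcal L(H,Q).$$
Inserting the water-filling covariance of level $\mu$ into the maximum shows that $\mathbb E[F(H)]+\mu_T\ge C_\infty$. Therefore,
$$I(\mathbf c;Y^T)\ge TC_\infty-\mathbb E\big[n_1\mathcal L(H,Q_1)+T\mathcal L(H,Q_2)\big]-O(T^{2/5}).\tag{27}$$

Fix a regular $H$. The losses are bounded, so $\mathcal E^c$ contributes negligibly. By Lemma 2, the conditional expectation of the bracket in (27) is at most $(\kappa_\eta(H)+o(1))\sqrt T$.

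For every $H$, the same conditional expectation is $O((1+\|H\|)^4\sqrt T)$. For $Q_2$ and $Q^\star(\widehat H_0)$, this follows from Lemma 1(d) and the moment bounds on the two estimates. The passage from $Q^\star(\widehat H_0)$ to $Q_1$ uses $n_1\|Q_1-Q^\star(\widehat H_0)\|=O(\sqrt T)$ and the Lipschitz constant $O(1+\|H\|^2)$ of $\mathcal L(H,\cdot)$.

Since $\mathbb E\|H\|^4<\infty$, the reverse Fatou lemma gives
$$C_T\ge C_\infty-\frac{\mathbb E[\kappa_\eta(H)]+o(1)}{\sqrt T}.$$
Letting $\eta\to0$ completes the proof of Theorem 3. ∎

## IX. Conclusion

For an unknown multiple-antenna channel, the second-order term of feedback coding is determined by the modes that water-filling leaves idle. The input Gram matrix fixes both the price paid for probing those modes and the information gained about them. This makes a single exploration stage second-order optimal among all feedback codes.

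Our results have three limits. When all modes are active, $\kappa=0$, and we show only that the backoff is $o(\sqrt N)$. The methods do not resolve terms of order $\log N$, and so do not address the coefficient for finitely many channels in [7]. Finally, we treat a known noise covariance and an unstructured matrix; structured families may be cheaper to learn.

## Appendix: Proof of Lemma 1

*Regular matrices.* The eigenvalues and $\mu$ are continuous in $H$, so $\mathcal R$ is open. Under rule B, its complement is the zero set of the nonzero polynomial $\det(H^\dagger H-\mu I)$. Under rule Q, scaling $H$ is equivalent to changing the power, and the water level increases strictly with the power. Each ray from the origin therefore contains finitely many nonregular matrices. In both cases, the complement is null.

On $\mathcal R$, a gap separates the active and idle eigenvalues. Hence, $\sum_{i\text{ active}}v_iv_i^\dagger$ and $\sum_{i\text{ active}}\lambda_i^{-1}v_iv_i^\dagger$ are smooth in $H$. The smoothness of $\mu$, $Q^\star$, $C$, and $\Lambda$ follows.

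Let $u_i=Hv_i/\sqrt{\lambda_i}$ for $\lambda_i>0$, and complete these vectors to an orthonormal basis of $\mathbb C^r$.

*Part (a).* The matrix $H^\dagger\Sigma_{Q^\star}^{-1}H$ has eigenvectors $v_i$ and eigenvalues $\lambda_i/(1+p_i\lambda_i)=\min\{\lambda_i,\mu\}$. It thus equals $\mu I-\Lambda$. By the definition of $D$,
$$f(H,Q)=C(H)+\operatorname{tr}\big((\mu I-\Lambda)(Q-Q^\star)\big)-D(\Sigma_Q\|\Sigma_{Q^\star}).$$
Substitute this into (6) and use $\Lambda Q^\star=0$.

*Part (b).* Partition $Q$ into active and idle blocks, denoted by the subscripts $\mathsf a$ and $\mathsf i$. The term $\operatorname{tr}(\Lambda Q)$ is at least a constant times $\operatorname{tr}Q_{\mathsf{ii}}$. Since $Q\succeq0$ and $\|Q_{\mathsf{ii}}\|\le1$,
$$\|Q_{\mathsf{ii}}\|^2\le\operatorname{tr}Q_{\mathsf{ii}},\qquad\|Q_{\mathsf{ai}}\|^2\le\operatorname{tr}Q_{\mathsf{aa}}\operatorname{tr}Q_{\mathsf{ii}}.$$
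By strong convexity on bounded sets, the divergence in (a) is at least a constant times $\|H(Q-Q^\star)H^\dagger\|^2$. This controls the remaining block, because
$$u_i^\dagger H(Q-Q^\star)H^\dagger u_{i'}=\sqrt{\lambda_i\lambda_{i'}}\,(Q-Q^\star)_{ii'}$$
for active $i$ and $i'$.

*Part (c).* The function $\mathcal L(\cdot,Q^\star(H))$ is non-negative and vanishes at $H$, so $\mathcal B_H\ge0$. The second moments of $\Xi S^{1/2}$ are linear in $S$. The expectation is therefore $\operatorname{tr}(\Gamma S)$ for some $\Gamma\succeq0$.

The loss is invariant under $(H,Q)\mapsto(V_1HV_2^\dagger,V_2QV_2^\dagger)$ for unitary $V_1$ and $V_2$. For any $V_2$ that is diagonal in the basis $(v_j)$, giving $V_1$ the same phases on the corresponding $u_j$ leaves $H$ and $Q^\star$ fixed. Hence, $\Gamma$ commutes with every such $V_2$ and is diagonal.

Fix an idle mode $j$. Taking $S=v_jv_j^\dagger$ gives
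$$\Gamma_j=\sum_{i=1}^r\mathbb E\big[\mathcal B_H(z\,u_iv_j^\dagger)\big],\qquad z\sim\mathcal{CN}(0,1).$$
Let $H'=H+zu_iv_j^\dagger$ with $|z|$ small. Then $H'Q^\star(H)=HQ^\star(H)$. Thus, $\mathcal L(H',Q^\star(H))$ is the change in the optimal value, which is $C$ under rule Q and $C-\mu\operatorname{tr}Q^\star$ under rule B.

Locally, this value does not depend on the idle eigenvalues. Its derivative in an active eigenvalue $\lambda_i$ is $p_i/(1+p_i\lambda_i)=(\lambda_i-\mu)/\lambda_i^2$.

If $u_i$ does not belong to an active mode, only idle eigenvalues change. If it does, the only block of $H'^\dagger H'$ that changes is
$$\begin{pmatrix}\lambda_i&z\sqrt{\lambda_i}\\ \bar z\sqrt{\lambda_i}&\lambda_j+|z|^2\end{pmatrix}.$$
Its larger eigenvalue is $\lambda_i+|z|^2\lambda_i/(\lambda_i-\lambda_j)+O(|z|^4)$. Multiplying the increment by the derivative and summing over the active modes gives (4).

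*Part (d).* Write $Q=Q^\star(H)$ and $Q'=Q^\star(H')$. Since $\mathcal L(H',Q)\ge0$,
$$\mathcal L(H,Q')\le\mathcal L(H,Q')+\mathcal L(H',Q)=f(H,Q)-f(H,Q')-f(H',Q)+f(H',Q').$$
For covariances bounded by $I/\mu$, the gradient $\nabla_Qf=H^\dagger\Sigma_Q^{-1}H$ is Lipschitz between $H$ and $H'$ with constant $O((1+\|H\|+\|H'\|)^3)$. The right side is therefore at most this constant times $\|H-H'\|\,\|Q-Q'\|$.

Finally, $Q^\star(H)=\chi(H^\dagger H)$ for the $\mu^{-2}$-Lipschitz function $\chi(\lambda)=(1/\mu-1/\lambda)^+$. Expanding in the two eigenbases,
$$\|Q-Q'\|^2=\sum_{i,j}|\chi(\lambda_i)-\chi(\lambda'_j)|^2\,|v_i^\dagger v'_j|^2\le\mu^{-4}\|H^\dagger H-H'^\dagger H'\|^2.$$
Hence, $\|Q-Q'\|\le\mu^{-2}(\|H\|+\|H'\|)\|H-H'\|$, which proves (d). ∎
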